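\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}\newcommand{\PP}{\mathbb P}\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\ch}{ch}

\title[Decomposability of determinantal representations]{Decomposability of determinantal representations of non-reduced hypersurfaces in $\PP^n$}
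\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{determinantal hypersurfaces, Ulrich sheaves, block-diagonalization}

\begin{document}
\begin{abstract}
Let $\cM$ be a matrix of linear forms whose determinant defines a hypersurface $X_1+X_2\subset\PP^n$. Kerner and Vinnikov proved that $\cM$ decomposes accordingly as soon as it does so locally, provided that $X_1,X_2$ have no common component.

We give a criterion without this hypothesis. If the common components have multiplicity at most $a$ in $X_1$ and at most $b$ in $X_2$, it suffices that the restriction of $\cM$ to a generic linear subspace of dimension $a+b+2$ decomposes near $X_1\cap X_2$. This dimension is optimal.

Decomposability at each separate point is insufficient in every dimension. We prove that it does suffice for multiples of a representation of a normal hypersurface, when $n\ge4$. Finally, for definite self-adjoint representations with multiplicities at most $p$, the optimal dimension is $p+1$, except for $p=2,4$, where it is $p+2$.
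\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setup}
We work over an algebraically closed field $\kk$. Its characteristic is arbitrary until \S\ref{Sec.Normal}, and from there on $\kk=\CC$.

A \emph{determinantal representation} is a $d\times d$ matrix $\cM$ of linear forms on $\PP^n$, $n\ge2$, with $f=\det\cM\not\equiv0$. It represents the hypersurface $X=\{f=0\}$, which we regard as a divisor $\sum p_\alpha Y_\alpha$ with $Y_\alpha$ reduced and irreducible. The numbers $p_\alpha$ are the \emph{multiplicities} of $X$. Equivalence means $\cM\sim U_1\cM U_2$ with $U_1,U_2\in GL(d,\kk)$.

Fix a factorization $f=f_1f_2$ into non-constant forms, that is, $X=X_1+X_2$. We call $\cM$ \emph{$(X_1,X_2)$-decomposable} if $\cM\sim\cM_1\oplus\cM_2$, where $\cM_i$ represents $X_i$. The two hypersurfaces may share components. Their overlap is measured by
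\begin{equation}\label{Eq.ab}
\begin{aligned}
a&=\max\{\text{multiplicity of $Y$ in $X_1$}:\ Y\text{ a component of }X_2\},\\
b&=\max\{\text{multiplicity of $Y$ in $X_2$}:\ Y\text{ a component of }X_1\}.
\end{aligned}
\end{equation}
If $f_1,f_2$ are coprime then $a=b=0$. Otherwise both numbers are positive.

\subsection{A brief history}
\begin{itemize}
\item For coprime $f_1,f_2$, Kerner and Vinnikov \cite[Theorem 3.1]{KV1} proved that $\cM$ is $(X_1,X_2)$-decomposable iff it is so locally at every point of $X_1\cap X_2$.

\item In \cite{KV2} they settled the coprime case over general commutative rings: the matrix decomposes iff its $(d-1)$-minors lie in $(f_1,f_2)$. That paper also studies restriction to subschemes, and it reduces simultaneous diagonalization to plane sections. The criterion is extended to quivers in \cite{Ke}, where it is observed that it gives nothing when no coprime factorization is available.

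\item Repeated factors occur naturally. The representations of $pY$ include the Ulrich sheaves of rank $p$ on $Y$, see \cite{Be,ES}. A repeated factor does not force decomposability even for pairs of Hermitian matrices \cite{Laf}; for recent work on this question of Kippenhahn see \cite{SY}. Numerical block-diagonalization often uses two random members of a linear family of Hermitian matrices. This typically suffices, but not always \cite{MM}.

\item Horrocks \cite{Ho} showed that a vector bundle on $\PP^n$ is a sum of line bundles iff its restriction to a plane is. Restriction of (semi)stable sheaves to generic linear sections was studied by Grauert--M\"ulich \cite{GM}, Barth \cite{Ba} and Maruyama \cite{Ma}. The last paper shows that slope semistability passes to a generic hyperplane section when the rank is less than the dimension. These results concern torsion-free sheaves on smooth varieties, so they do not cover our setting. We borrow from this subject the idea of differentiating with respect to the linear subspace.
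\end{itemize}

\subsection{Results and contents of the paper}
In \S\ref{Sec.Prelim} we recall cokernel sheaves and define local decomposability and generic subspaces.

\subsubsection{Decomposability}
The main result has no hypothesis on $X_1,X_2$.

\medskip\noindent\textbf{Theorem \ref{Thm.Main}.} \emph{Let $\Lambda\subseteq\PP^n$ be a generic linear subspace of dimension at least $\min(n,a+b+2)$. Then $\cM$ is $(X_1,X_2)$-decomposable iff $\cM|_\Lambda$ decomposes accordingly near each connected component of $X_1\cap X_2\cap\Lambda$.}

\medskip
For $a=b=0$ the subspace is a plane and the condition concerns finitely many points. This recovers \cite[Theorem 3.1]{KV1}, and we do not claim this case as new. In general the required dimension depends only on the common components. It does not depend on the degree, on the singularities, or on the other multiplicities.

The number $a+b+2$ is optimal for every possible pair $(a,b)$, by Proposition \ref{Prop.Sharp}. If all multiplicities of $X$ are at most $p$, then every decomposition of $\cM$ is detected on a generic $\PP^{2p}$, and this is optimal too.

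\subsubsection{The pointwise condition}
One would like to replace connected components by single points, as in \cite{KV1}. This is impossible in every dimension, already for $a=b=1$ (Proposition \ref{Prop.Fail}). However, the pointwise statement does extend to the following case with common components.

\medskip\noindent\textbf{Theorem \ref{Thm.Normal}} (for $X=pY$)\textbf{.} \emph{Let $\cM_0$ represent a normal hypersurface $Y\subset\PP^n_\CC$, $n\ge4$. A representation that is locally equivalent to $\cM_0^{\oplus p}$ at every point is globally equivalent to $\cM_0^{\oplus p}$.}

\medskip
Neither normality nor the bound $n\ge4$ can be dropped. We do not know whether the same holds for sums of non-equivalent representations of $Y$.

\subsubsection{Self-adjoint representations}
For definite self-adjoint representations the bound $2p$ can be nearly halved. Put
\[
\kappa(p)=p+1\ \text{ for }p\ne2,4,\qquad \kappa(2)=4,\qquad\kappa(4)=6.
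\]
Theorem \ref{Thm.SA} shows that all decompositions are detected on a generic real subspace of dimension $\kappa(p)$, and that this is optimal for every $p$. In the real symmetric case the optimal dimension is $p+1$, without exceptions.

\section{Preliminaries and notations}\label{Sec.Prelim}

\subsection{Cokernel sheaves}
A representation $\cM$ defines a sheaf $\cF_\cM$ by the exact sequence
\begin{equation}\label{Eq.Res}
0\to\cO_{\PP^n}(-1)^{\oplus d}\xrightarrow{\ \cM\ }\cO_{\PP^n}^{\oplus d}\to\cF_\cM\to0 .
\end{equation}
The zeroth Fitting ideal of $\cF_\cM$ is the ideal of $X$. If $\Lambda\not\subset X$ is a linear subspace, then $\cF_\cM|_\Lambda$ is the cokernel of $\cM|_\Lambda$.

A \emph{morphism} $\cM\to\cM'$ is a pair $(P,Q)$ of constant matrices with $\cM'P=Q\cM$. The morphisms $\cM\to\cM$ form an algebra $\End(\cM)$. The following fact is standard.

\begin{Lemma}\label{Lem.End}
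Homomorphisms $\cF_\cM\to\cF_{\cM'}$ correspond bijectively to morphisms $\cM\to\cM'$. Every decomposition $\cF_\cM=\cG_1\oplus\cG_2$ comes from an equivalence $\cM\sim\cM_1\oplus\cM_2$ with $\cG_i=\cF_{\cM_i}$.
\end{Lemma}
\begin{proof}
By \eqref{Eq.Res}, $H^0(\cF_\cM)=\kk^d$. Let $Q$ be the matrix of a homomorphism on global sections. It maps the image of $\cM$ into that of $\cM'$, and this determines $P$. A decomposition of $\cF_\cM$ gives a pair of idempotents $(P,Q)$. They have equal ranks, because $\cM$ is invertible somewhere. In bases adapted to them $\cM$ is block-diagonal.
\end{proof}

\subsection{Local decomposability}
\begin{Definition}
We say that $\cM$ is $(X_1,X_2)$-decomposable \emph{near} a closed set if, on some Zariski open neighbourhood of this set, $\cF_\cM=\cG_1\oplus\cG_2$, where the zeroth Fitting ideal of $\cG_i$ is the ideal of $X_i$.
\end{Definition}

Two square matrices of the same size over a local ring are equivalent iff their cokernels are isomorphic. So for a single point this is the local decomposability of \cite{KV1}. The next lemma is the gluing argument from \cite[\S3]{KV1}.

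\begin{Lemma}\label{Lem.Glue}
If $\cM$ is $(X_1,X_2)$-decomposable near each connected component of $X_1\cap X_2$, then it is $(X_1,X_2)$-decomposable.
\end{Lemma}
\begin{proof}
On $\cU_0=\PP^n\setminus(X_1\cap X_2)$ the two hypersurfaces are disjoint. So over any open subset of $\cU_0$ there is exactly one decomposition of the required type. Shrink the given neighbourhoods so that each meets only one connected component of $X_1\cap X_2$. Their pairwise intersections then lie in $\cU_0$, and the decompositions glue. Now apply Lemma \ref{Lem.End}.
\end{proof}

\subsection{Generic linear subspaces}
A line $L\not\subset X$ is \emph{transversal} if it meets $X_{red}$ in $\deg X_{red}$ distinct points. Each of these points lies on a single $Y_\alpha$. For any factor $g$ of $f$, the order of $g|_L$ at this point is the multiplicity of $Y_\alpha$ in $\{g=0\}$.

\begin{Definition}
A linear subspace $\Lambda$ is \emph{generic along} a transversal line $L\subseteq\Lambda$ if $\dim\End(\cM|_\Lambda)\le\dim\End(\cM|_{\Lambda'})$ for all subspaces $\Lambda'\supseteq L$ with $\dim\Lambda'=\dim\Lambda$. It is \emph{generic} if it is generic along some transversal line.
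\end{Definition}

The space $\End(\cM|_\Lambda)$ is the kernel of a linear map that depends algebraically on $\Lambda$. Hence the generic subspaces contain a dense open subset of the Grassmannian.

Let $\Lambda$ be generic along $L$, and put $N=\dim\Lambda-1$. Choose vectors $e,e',e_1,\dots,e_N$ spanning $\Lambda$, such that $e,e'$ span $L$ and $f(e)\ne0$. Let $y,y',y_1,\dots,y_N$ be the corresponding coordinates. Suppose that $\cM|_\Lambda=A\oplus B$. After multiplying $\cM$ by a constant block-diagonal matrix, we have
\begin{equation}\label{Eq.AB}
A=y\one+y'S+\sum_{j=1}^N y_jA_j,\qquad B=y\one+y'T+\sum_{j=1}^N y_jB_j .
\end{equation}

\begin{Lemma}\label{Lem.Var}
In this situation let $v\in\kk^{n+1}$, and let $Z$ be the upper right block of $\cM(v)$. Then there are constant matrices $\Psi_1,\dots,\Psi_N$ with
\begin{equation}\label{Eq.System}
S\Psi_i=\Psi_iT,\qquad A_j\Psi_i-\Psi_iB_j=\delta_{ij}Z\qquad(1\le i,j\le N).
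\end{equation}
The same holds for the lower left block, with $A$ and $B$ interchanged.
\end{Lemma}
\begin{proof}
If $v$ lies in the span of $e,e',e_1,\dots,e_N$, then $Z=0$ and we take $\Psi_i=0$. Otherwise fix $i$ and replace $e_i$ by $e_i+\epsilon v$. This gives subspaces $\Lambda_\epsilon\supseteq L$, on which $\cM$ restricts to
\[
\cM_\epsilon=(A\oplus B)+\epsilon y_i\cM(v).
\]
The linear map $(P,Q)\mapsto\cM_\epsilon P-Q\cM_\epsilon$ has maximal rank at $\epsilon=0$. So its kernels form a vector bundle near $\epsilon=0$. Extend the element $P=Q=\one\oplus0$ to a local section of this bundle, and differentiate at $\epsilon=0$:
\[
(A\oplus B)\dot P-\dot Q(A\oplus B)+y_i\big(\cM(v)P-Q\cM(v)\big)=0.
\]
The upper right block of this equation is $A\dot P_{12}-\dot Q_{12}B=y_iZ$. The coefficient of $y$ gives $\dot P_{12}=\dot Q_{12}$; call this matrix $\Psi_i$. The other coefficients give \eqref{Eq.System}. For the last statement, permute the two blocks.
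\end{proof}

\section{Global decomposability}

\subsection{The criterion}
\begin{Theorem}\label{Thm.Main}
Let $\cM$ represent $X_1+X_2\subset\PP^n$, and define $a,b$ by \eqref{Eq.ab}. Let $\Lambda$ be a generic linear subspace with $\dim\Lambda\ge\min(n,a+b+2)$. The following are equivalent.
\begin{enumerate}
\item $\cM$ is $(X_1,X_2)$-decomposable.
\item $\cM|_\Lambda$ is $(X_1\cap\Lambda,X_2\cap\Lambda)$-decomposable near each connected component of $X_1\cap X_2\cap\Lambda$.
\end{enumerate}
Moreover, let $U_1,U_2$ be constant invertible matrices. If $U_1\cM|_\Lambda U_2$ is block-diagonal with blocks representing $X_1\cap\Lambda$ and $X_2\cap\Lambda$, then $U_1\cM U_2$ is block-diagonal with blocks representing $X_1$ and $X_2$.
\end{Theorem}

The proof rests on a bound for the system \eqref{Eq.System}. We write $m_S(\mu)$ for the algebraic multiplicity of $\mu$ as an eigenvalue of $S$; it is zero if $\mu$ is not an eigenvalue.

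\begin{Lemma}\label{Lem.Rank}
If \eqref{Eq.System} holds with $Z\ne0$, then there are an eigenvalue $\lambda$ of $S$ and an eigenvalue $\mu$ of $T$ such that $N\le m_S(\mu)+m_T(\lambda)$.
\end{Lemma}
\begin{proof}
Generalized eigenvectors span the whole space. So there are a row $u$ and a column $w$ with
\[
uZw\ne0,\qquad u(S-\lambda)^d=0,\qquad (T-\mu)^dw=0,
\]
for some eigenvalues $\lambda$ of $S$ and $\mu$ of $T$. Since $S\Psi_i=\Psi_iT$, the columns $\Psi_iw$ lie in the kernel of $(S-\mu)^d$. Likewise the rows $u\Psi_i$ lie in the left kernel of $(T-\lambda)^d$. Therefore the identity
\[
(uZw)\,\delta_{ij}=(uA_j)(\Psi_iw)-(u\Psi_i)(B_jw)
\]
expresses an invertible $N\times N$ matrix as the difference of two matrices, of ranks at most $m_S(\mu)$ and $m_T(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Main}]
Clearly (1) implies (2). By Lemma \ref{Lem.Glue}, condition (2) gives a global decomposition of $\cM|_\Lambda$. So it remains to prove the last assertion. We may assume $\dim\Lambda\ge a+b+2$, and that $\cM|_\Lambda=A\oplus B$ as in \eqref{Eq.AB}, where $A,B$ represent $X_1\cap\Lambda$ and $X_2\cap\Lambda$.

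\textbf{Step 1.} An eigenvalue $\mu$ of $T$ corresponds to the point $e'-\mu e$ of $L\cap X_2$. This point lies on a single component $Y$ of $X$, and $Y$ is a component of $X_2$. The number $m_S(\mu)$ is the multiplicity of $Y$ in $X_1$, so $m_S(\mu)\le a$. Similarly $m_T(\lambda)\le b$ for every eigenvalue $\lambda$ of $S$.

Since $N\ge a+b+1$, Lemmas \ref{Lem.Var} and \ref{Lem.Rank} show that both off-diagonal blocks of $\cM(v)$ vanish for every $v$. Thus $\cM=\cM_1\oplus\cM_2$.

\textbf{Step 2.} The form $\det\cM_i$ divides $f$, and on $L$ it agrees with $f_i$ up to a scalar. As $L$ is transversal, every $Y_\alpha$ has the same multiplicity in $\{\det\cM_i=0\}$ as in $X_i$. So $\cM_i$ represents $X_i$.
\end{proof}

\begin{Example}\label{Ex.Coprime}
Let $f_1,f_2$ be coprime. For a general plane $\Lambda$ the set $X_1\cap X_2\cap\Lambda$ is finite. If $\cM$ decomposes locally at these points, then so does $\cM|_\Lambda$. Hence $\cM$ decomposes globally.
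\end{Example}

\begin{Corollary}\label{Cor.2p}
Suppose that all multiplicities of $X$ are at most $p$, and let $\Lambda$ be generic of dimension at least $2p$. Any constant equivalence that makes $\cM|_\Lambda$ block-diagonal does the same for $\cM$. In particular, $\cM$ is indecomposable iff $\cM|_\Lambda$ is.
\end{Corollary}
\begin{proof}
Every eigenvalue of $S\oplus T$ has multiplicity at most $p$. So in Lemma \ref{Lem.Rank} both $m_S(\mu)$ and $m_T(\lambda)$ are at most $p-1$, whereas $N\ge2p-1$. Hence the off-diagonal blocks vanish, as before.
\end{proof}

\subsection{Sharpness}
\begin{Proposition}\label{Prop.Sharp}
{\bf 1.} Let $a=b=0$ or $a,b\ge1$, and let $n\ge a+b+2$. There exist $X_1,X_2\subset\PP^n$ with invariants $a,b$, and an indecomposable representation of $X_1+X_2$, whose restriction to a general subspace $\Lambda$ of dimension $a+b+1$ is $(X_1\cap\Lambda,X_2\cap\Lambda)$-decomposable.

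{\bf 2.} For $n\ge2p$ there is an indecomposable representation of $\{(y_1y_2)^p=0\}\subset\PP^n$ whose restriction to a general subspace of dimension $2p-1$ is decomposable.
\end{Proposition}
\begin{proof}
Let $(A,B)$ be one of the two pairs
\[
\text{(I)}\ \ A=(y_1),\ B=(y_2);\qquad
\text{(II)}\ \ A=\begin{pmatrix}y_1&y_2\\y_3&y_4\end{pmatrix},\ B=A^\vee,
\]
where $A^\vee$ is the adjugate matrix. Both pairs have the following properties.
\begin{itemize}
\item[(i)] $\End(A)=\End(B)=\kk$, and there is no non-zero morphism between $A$ and $B$ in either direction.
\item[(ii)] For every linear form $\ell(y)$ there are constant $P,Q$ with $\ell\cdot\one=AP+QB$.
\end{itemize}
For (I) this is clear. For (II) the cokernels are the line bundles $\cO(1,0)$ and $\cO(0,1)$ on the quadric surface, which gives (i). Property (ii) follows from $AP+P^\vee A^\vee=\tr(AP)\one$.

For $r,s\ge1$ take new variables $t,x_j,z_i$, and define an $r\times s$ matrix $K$ and a representation $\cM$ by
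\[
K=\begin{pmatrix}t&x_1&\cdots&x_{s-1}\\ z_1&0&\cdots&0\\ \vdots&\vdots&&\vdots\\ z_{r-1}&0&\cdots&0\end{pmatrix},
\qquad
\cM=\begin{pmatrix}\one_r\otimes A&K\otimes\one\\0&\one_s\otimes B\end{pmatrix}.
\]
This is a representation on $\PP^{r+s}$ in case (I), and on $\PP^{r+s+2}$ in case (II).

\textbf{Step 1.} We show that $\End(\cM)=\kk$, so that $\cM$ is indecomposable. Let $\cM P=Q\cM$. Setting $K=0$ and using (i), we get $P=Q=(G\otimes\one)\oplus(H\otimes\one)$. Then $GK=KH$. So $GE_{ij}=E_{ij}H$ for every matrix unit $E_{ij}$ in the first row or the first column. Such an equation says that column $i$ of $G$ and row $j$ of $H$ vanish off the diagonal, and that $G_{ii}=H_{jj}$. Hence $G$ and $H$ are the same scalar.

\textbf{Step 2.} A general hyperplane has the form $t=\ell(y)+\sum c_jx_j+\sum c_i'z_i$. Substitute this in $K$. Column operations on $K$ remove $\sum c_jx_j$ from the corner entry, and row operations remove $\sum c'_iz_i$. They change no other entry, and they extend to equivalences of $\cM$ that preserve its diagonal blocks. By (ii), block operations with the first copy of $A$ and the first copy of $B$ then remove $\ell(y)$.

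So the restriction of $\cM$ to the hyperplane is equivalent to $\cM|_{t=0}$. This matrix is a direct sum of two blocks. One contains the first copy of $A$ and the last $s-1$ copies of $B$. The other contains the remaining copies.

\textbf{Step 3.} In case (II) the two blocks represent $sY$ and $rY$, where $Y=\{y_1y_4=y_2y_3\}$. Taking $(s,r)=(a,b)$ proves part 1 for $a,b\ge1$ and $n=a+b+2$. Case (I) with $r=s=1$ treats $a=b=0$. Case (I) with $r=s=p$ proves part 2 for $n=2p$.

For larger $n$, add variables on which $\cM$ does not depend. A general subspace of the stated dimension then projects isomorphically onto a general hyperplane of the smaller space.
\end{proof}

\section{Pointwise decomposability}

\subsection{Counterexamples in every dimension}
We use the following criterion, see \cite[Proposition 2.1]{ES}. Let $\cF$ be a coherent sheaf on $\PP^n$ with support of dimension $n-1$. Then $\cF$ has a resolution \eqref{Eq.Res} iff $\cF(-j)$ has no cohomology for $1\le j\le n-1$.

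\begin{Proposition}\label{Prop.Fail}
For every $n\ge2$ there exist a reduced irreducible hypersurface $Y\subset\PP^n$, a representation $\cM_0$ of $Y$, and an indecomposable representation $\cM$ of $2Y$ that is locally equivalent to $\cM_0\oplus\cM_0$ at every point.
\end{Proposition}
\begin{proof}
Let $C$ be a smooth plane cubic. A general projection of the Segre embedding of $C\times\PP^{n-2}$ gives a finite birational morphism $\nu:C\times\PP^{n-2}\to Y\subset\PP^n$. Take a non-trivial line bundle $\eta$ of degree zero on $C$, and put $\cL=\eta(n-1)\boxtimes\cO$. By the K\"unneth formula, $\cL(-j)$ has no cohomology for $1\le j\le n-1$.

Let $\cE$ be the pull-back from $C$ of the non-split extension of $\cO_C$ by $\cO_C$. It is indecomposable. By the criterion above, $\nu_*\cL$ and $\nu_*(\cL\otimes\cE)$ are the cokernels of representations $\cM_0$ of $Y$ and $\cM$ of $2Y$.

The fibres of $\nu$ are finite, so $\cE$ is trivial near each of them. This gives the local equivalences. Since $\nu$ is birational and $\cL\otimes\cE$ is torsion-free, every endomorphism of $\nu_*(\cL\otimes\cE)$ comes from an endomorphism of $\cE$. So $\cM$ is indecomposable.
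\end{proof}

\subsection{Multiples of a normal hypersurface}\label{Sec.Normal}
From now on $\kk=\CC$.

\begin{Theorem}\label{Thm.Normal}
Let $n\ge4$ and $X=pY+X'$, where $Y$ is a normal hypersurface that is not a component of $X'$ (possibly $X'=0$). Let $\cM_0$ represent $Y$, and let $\cM$ represent $X$. Suppose that at every point $x\in Y$ the matrix $\cM$ is equivalent, over $\cO_{\PP^n,x}$, to $\cM_0^{\oplus p}\oplus\cM'_x$ for some square matrix $\cM'_x$. Then $\cM\sim\cM_0^{\oplus p}\oplus\cM'$, where $\cM'$ represents $X'$.
\end{Theorem}

We need a triviality criterion on singular surfaces. Its proof combines standard arguments with the following results, valid on a smooth polarized surface. (Semi)stability means slope (semi)stability.
\begin{itemize}
\item Bogomolov's inequality \cite[Theorem 3.4.1]{HL}: a semistable torsion-free sheaf of rank $r$ satisfies $\ch_2\le c_1^2/2r$.
\item A semistable vector bundle with $c_1=c_2=0$ has a filtration by subbundles whose quotients are stable, with vanishing rational Chern classes \cite[Theorem 2]{Si}. Such stable bundles are unitary flat \cite{Do}.
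\end{itemize}

\begin{Lemma}\label{Lem.Triv}
Let $\Sigma\subset\PP^3$ be a normal surface and $C$ a smooth plane section of it. Let $\cE$ be a vector bundle on $\Sigma$ with trivial determinant and $\deg c_2(\cE)=0$. If $\cE|_C$ is semistable, then $\cE$ is trivial.
\end{Lemma}
\begin{proof}
Let $\pi:\tilde\Sigma\to\Sigma$ be a resolution, bijective over the smooth locus, whose exceptional divisor has simple normal crossings. Put $\tilde\cE=\pi^*\cE$, and let $h$ be the class of $\pi^{-1}(C)$. Then $h$ is nef and $h^2>0$.

\textbf{Step 1.} We find a polarization for which $\tilde\cE$ is semistable. Fix an ample divisor $D_0$, and an integer $k>0$ such that $c_1(\cG)\cdot D_0<k$ for all subsheaves $\cG\subseteq\tilde\cE$. Put $D=kh+D_0$. Restriction to $C$ shows that $c_1(\cG)\cdot h\le0$ for all saturated subsheaves $\cG$.

Suppose that $\tilde\cE$ is not $D$-semistable. Each proper non-zero term $\cG$ of its Harder--Narasimhan filtration satisfies $c_1(\cG)\cdot D>0$. Hence $c_1(\cG)\cdot h>-1$, that is, $c_1(\cG)\cdot h=0$. So the first Chern classes $\xi_j$ of the graded pieces are orthogonal to $h$. If $r_j$ are their ranks, Bogomolov's inequality gives
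\[
0=\ch_2(\tilde\cE)\le\sum\xi_j^2/2r_j .
\]
By the Hodge index theorem all $\xi_j$ are numerically trivial. This contradicts $\xi_1\cdot D>0$.

\textbf{Step 2.} It follows that $\tilde\cE$ has a non-zero unitary flat subbundle $\cG$. Let $\Gamma$ be an exceptional fibre of $\pi$; it is connected. The bundle $\tilde\cE|_\Gamma$ is trivial, and $\cG$ has degree zero on each component of $\Gamma$. So the classifying map of $\cG|_\Gamma$ to the Grassmannian is constant, and $\cG|_\Gamma$ is trivial.

Holomorphic sections of a unitary flat bundle on a compact smooth curve are parallel. Hence $\cG$ has trivial monodromy along $\Gamma$, and therefore on a neighbourhood of $\Gamma$. So its local system descends to $\Sigma$. By the Lefschetz theorem \cite[\S3.1]{Laz}, $\Sigma$ is simply connected. Thus $\cG$ is trivial.

\textbf{Step 3.} Since $\pi_*\tilde\cE=\cE$, we obtain a nowhere vanishing section of $\cE$. The quotient $\cE/\cO_\Sigma$ satisfies the hypotheses of the lemma, so it is trivial by induction on the rank. As $H^1(\cO_\Sigma)=0$, the bundle $\cE$ is trivial.
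\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Normal}]
\textbf{Step 1.} We reduce to $X'=0$. If $X'\ne0$, Example \ref{Ex.Coprime} gives $\cM\sim\cM''\oplus\cM'$, with blocks representing $pY$ and $X'$. A function coprime to the determinant of a square matrix is a non-zero-divisor on its cokernel, as one sees by multiplying by the adjugate. So the stalk of $\cF_{\cM''}$ at $x$ is the submodule of $\cF_{\cM,x}$ killed by the equation of $pY$. This submodule is isomorphic to $\cF_{\cM_0,x}^{\oplus p}$, and we may replace $\cM$ by $\cM''$.

\textbf{Step 2.} The sheaf $\cF_0=\cF_{\cM_0}$ is torsion-free of rank one on $Y$. As $Y$ is normal, $\mathcal End(\cF_0)=\cO_Y$. By the local hypothesis, $\cE=\mathcal Hom(\cF_0,\cF_\cM)$ is a vector bundle of rank $p$ on $Y$, and $\cF_\cM=\cF_0\otimes\cE$. By Lemma \ref{Lem.End} it suffices to prove that $\cE$ is trivial.

Choose general linear sections $Y_1\subset Y_2\subset\dots\subset Y_{n-1}=Y$ with $\dim Y_j=j$. Then $C=Y_1$ is a smooth plane curve, and $\Sigma=Y_2$ is a normal surface.

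\textbf{Step 3.} We verify the hypotheses of Lemma \ref{Lem.Triv}. The sheaf $\cL=\cF_0|_C(-1)$ is a line bundle. By \eqref{Eq.Res}, neither $\cL$ nor $\cL\otimes\cE|_C$ has cohomology. Riemann--Roch gives $\chi(\cL\otimes\cG)=\deg\cG$ for every bundle $\cG$ on $C$. Hence $\cE|_C$ has degree zero and no subbundle of positive degree.

The Picard group of any hypersurface of dimension at least three is generated by $\cO(1)$, see \cite[Exp.~XII, Cor.~3.7]{SGA}. So $\det\cE$ is trivial.

Finally, the Riemann--Roch theorem for singular varieties \cite[Theorem 18.3]{Fu} gives
\[
\chi(\cF_0|_\Sigma\otimes\cE)=\int\ch(\cE)\cap\tau(\cF_0|_\Sigma)=p\,\chi(\cF_0|_\Sigma)-\deg c_2(\cE|_\Sigma).
\]
Here we used that $\tau(\cF_0|_\Sigma)$ equals $[\Sigma]$ plus terms of lower dimension. By \eqref{Eq.Res}, the two Euler characteristics are the sizes of $\cM$ and of $\cM_0$, namely $p\deg Y$ and $\deg Y$. So $\deg c_2(\cE|_\Sigma)=0$, and $\cE|_\Sigma$ is trivial.

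\textbf{Step 4.} Suppose that $\cE|_{Y_j}$ is trivial for some $j\ge2$. Then $H^1(Y_j,\cE(t))=0$ for all $t$. So all the maps $H^1(Y_{j+1},\cE(t-1))\to H^1(Y_{j+1},\cE(t))$ are surjective. These groups vanish for $t\ll0$ by Serre duality, hence they vanish for all $t$.

The trivialization therefore lifts to a map $\cO^{\oplus p}\to\cE$ on $Y_{j+1}$. Its determinant is a non-zero section of $\cO_{Y_{j+1}}$, so the map is an isomorphism. By induction $\cE$ is trivial on $Y$.
\end{proof}

\begin{Remark}
Proposition \ref{Prop.Fail} shows that normality is needed for every $n\ge4$. For $n=2$ the curve in that proposition is smooth, so the theorem fails in the plane. It also fails for $n=3$. Indeed, a smooth cubic surface has a representation whose cokernel is a line bundle, and it carries stable Ulrich bundles of rank two \cite{CH}.
\end{Remark}

\section{Self-adjoint determinantal representations}

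\subsection{The optimal dimension}
A representation is \emph{self-adjoint} if $\cM(v)$ is Hermitian for all real $v$. Suppose that $\cM(e)$ is positive definite for some real $e$. Then a general real subspace through $e$ is generic along a real transversal line through $e$.

\begin{Theorem}\label{Thm.SA}
Let $\cM$ be self-adjoint, with $\cM(e)$ positive definite, and let all multiplicities of $X$ be at most $p$. Let $\Lambda$ be a real subspace that is generic along a real transversal line through $e$.

{\bf 1.} If $\dim\Lambda\ge\kappa(p)$, then $\End(\cM|_\Lambda)=\End(\cM)$. In particular, every decomposition of $\cM|_\Lambda$ is a decomposition of $\cM$.

{\bf 2.} If $\cM$ is real symmetric and $\dim\Lambda\ge p+1$, then every real congruence that makes $\cM|_\Lambda$ block-diagonal does the same for $\cM$.

{\bf 3.} Both bounds are optimal for every $p$.
\end{Theorem}

We first strengthen Lemma \ref{Lem.Rank}.

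\begin{Lemma}\label{Lem.Herm}
Suppose that \eqref{Eq.System} holds with $Z\ne0$ and with $S,T,A_j,B_j$ Hermitian. Suppose that every eigenvalue of $S\oplus T$ has multiplicity at most $p$. Then either $N\le p-1$, or $N=p\in\{2,4\}$. If all the matrices are real, then $N\le p-1$.
\end{Lemma}
\begin{proof}
Assume $N\ge p$.

\textbf{Step 1.} The preparation. For real $\lambda,\mu$ consider the spaces
\[
V=\ker(S-\lambda),\quad W=\ker(T-\lambda),\quad V'=\ker(S-\mu),\quad W'=\ker(T-\mu),
\]
and let $r,s,r',s'$ be their dimensions, in this order. Choose $\lambda,\mu$, possibly equal, so that the block $z:W'\to V$ of $Z$ is non-zero. Then $r,s'\ge1$, and $r+s\le p$, $r'+s'\le p$. In particular $s,r'\le p-1$.

Let $z':W\to V'$ be the opposite block of $Z$. Let $\alpha_j:V'\to V$ and $\beta_j:W'\to W$ be the blocks of $A_j$ and $B_j$. The matrix $\Psi_i$ restricts to maps $\phi_i:W\to V$ and $\chi_i:W'\to V'$. Two blocks of \eqref{Eq.System} read
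\begin{align}
\alpha_j\chi_i-\phi_i\beta_j&=\delta_{ij}z,\label{Eq.1}\\
\alpha_j^*\phi_i-\chi_i\beta_j^*&=\delta_{ij}z'.\label{Eq.2}
\end{align}
For $c\in\CC^N$ write $\phi_c=\sum c_i\phi_i$, and similarly $\chi_c,\alpha_c,\beta_c$. Elements of dual spaces, such as $\eta\in W^\vee$, are written as rows. For $u\in V$ and $w\in W'$ define $\CC^N\xrightarrow{G}V'\oplus W^\vee\xrightarrow{H}\CC^N$ by
\[
G(c)=(\chi_cw,\ u^*\phi_c),\qquad H(v,\eta)=(u^*\alpha_jv-\eta\beta_jw)_j .
\]
By \eqref{Eq.1}, $HG=(u^*zw)\one$. So if $u^*zw\ne0$, then $G$ is injective and $H$ is surjective. In particular $N\le r'+s$.

\textbf{Step 2.} We prove that
\begin{equation}\label{Eq.Dim}
N=p=r+s,\qquad r'=r,\qquad s'=s .
\end{equation}
If $z'\ne0$, then interchanging $\lambda$ and $\mu$ gives $N\le r+s'$. Hence $2p\le2N\le(r+s)+(r'+s')\le2p$. All these inequalities are equalities, and \eqref{Eq.Dim} follows.

Now let $z'=0$. Suppose that $\phi_i^*z=0$ for all $i$. Taking $u=zw\ne0$, we find that $G$ embeds $\CC^N$ in $V'$. This contradicts $r'\le p-1$. So there are an index $i$ and a vector $u\in\im\phi_i$ with $u^*z\ne0$. By \eqref{Eq.2}, all the vectors $\alpha_j^*u$ lie in $\im\chi_i$.

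Suppose next that $\chi_kz^*u=0$ for all $k$. Taking $w=z^*u$, we find that $G$ embeds $\CC^N$ in $W^\vee$. This contradicts $s\le p-1$. So there are an index $k$ and a vector $w\in\im\chi_k^*$ with $u^*zw\ne0$. By the adjoint of \eqref{Eq.2}, all the vectors $\beta_jw$ lie in $\im\phi_k^*$.

For this choice of $u,w$ we get
\[
p\le N=\rank H\le\rank\chi_i+\rank\phi_k\le\min(r',s')+\min(r,s)\le p .
\]
So $N=p$ and $r=s=r'=s'=p/2$. This proves \eqref{Eq.Dim}.

Taking adjoints in \eqref{Eq.System} gives a system of the same kind, with $A$ and $B$ interchanged. If we also interchange $\lambda$ and $\mu$, then $z$ is replaced by $-z^*$ and $(r,s)$ by $(s,r)$. So we may assume $s\le r$.

\textbf{Step 3.} By \eqref{Eq.Dim} the matrices $G,H$ are square. Hence $GH=(u^*zw)\one$ whenever $u^*zw\ne0$, and by continuity for all $u,w$. The four blocks of this identity are
\begin{equation}\label{Eq.Four}
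\begin{aligned}
\sum_j\chi_jw\,u^*\alpha_j&=(u^*zw)\one_{V'},&\qquad \sum_j\chi_jw\otimes\beta_jw&=0,\\
\sum_j\beta_jw\,u^*\phi_j&=-(u^*zw)\one_{W},&\qquad \sum_ju^*\phi_j\otimes u^*\alpha_j&=0.
\end{aligned}
\end{equation}
Fix an eigenvector $w$ of $z^*z$ with $|zw|=1$, and put $u=zw$. Then $u^*z=\sigma w^*$ with $\sigma>0$. For $\theta\in V'^\vee$ and $\eta\in W^\vee$ define $t(\theta)=(\theta\chi_jw)_j$ and $c(\eta)=(\eta\beta_jw)_j$. Since \eqref{Eq.Four} holds with any vector of $V$ in place of $u$, we get
\[
\alpha_{t(\theta)}=u\theta,\qquad\beta_{t(\theta)}w=0,\qquad\phi_{c(\eta)}=-u\eta,\qquad\chi_{c(\eta)}w=0 .
\]
The adjoint of \eqref{Eq.2} gives, for all $t,c\in\CC^N$,
\begin{equation}\label{Eq.Adj}
\phi_c^*\alpha_t-\beta_t\chi_c^*=\langle t,c\rangle z'^*,\qquad\text{where }\langle t,c\rangle=\sum t_j\bar c_j .
\end{equation}
Substituting $t(\theta)$ and $c(\eta)$, we obtain an equality of maps $V'\to W$:
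\[
\eta^*\theta=-\beta_{t(\theta)}\chi_{c(\eta)}^*-\langle t(\theta),c(\eta)\rangle z'^* .
\]

Let $\theta$ and $\eta$ run over bases $\theta_1,\dots,\theta_r$ and $\eta_1,\dots,\eta_s$. Assemble these maps into $r\times s$ block matrices, that is, into maps $V'^{\oplus s}\to W^{\oplus r}$. We compare the ranks of the three terms, with $\rho=\rank z'\le s$.
\begin{itemize}
\item The left side is $(v_l)_l\mapsto\big(\sum_l\theta_k(v_l)\eta_l^*\big)_k$. It is bijective, so its rank is $rs$.
\item The first term on the right factors through $(v_l)_l\mapsto\sum_l\chi^*_{c(\eta_l)}v_l$. This map takes values in $w^\perp\subset W'$, so the rank is at most $s-1$.
\item The second term is the Kronecker product of an $r\times s$ matrix with $z'^*$. Its rank is at most $s\rho$.
\end{itemize}
Thus $rs\le s-1+s\rho$, which gives $r\le\rho$. As $\rho\le s\le r$, we conclude that $r=s=\rho$. In particular $z'\ne0$.

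\textbf{Step 4.} Since $z'\ne0$, the first identity in \eqref{Eq.Four} also holds with $\lambda$ and $\mu$ interchanged. In orthonormal bases it reads
\[
\sum_j(\phi_j)_{kl}\,(\alpha_j^*)_{l'k'}=\delta_{kk'}\,z'_{l'l}.
\]
View both sides as matrices with rows $(k,l)$ and columns $(k',l')$. The left side has rank at most $N=2r$, and the right side has rank $r\rho=r^2$. So $r\le2$, and $N=p=2r\in\{2,4\}$.

\textbf{Step 5.} Suppose that all the data are real, and take $w$ real. Choose real $\theta\in V'^\vee$ and $v\in V'$ with $\theta v=1$. Put $t=t(\theta)$ and $c=(u^*\alpha_jv)_j$. By \eqref{Eq.Four} we have $\chi_c=\sigma vw^*$ and $u^*\phi_c=0$. Together with $\alpha_t=u\theta$ and $\beta_tw=0$, this makes the left side of \eqref{Eq.Adj} vanish. But $c$ is real, so \eqref{Eq.Four} gives $\langle t,c\rangle=(u^*zw)\,\theta v=1$. Hence $z'=0$, which contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.SA}]
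{\bf 1.} After a congruence we may assume $\cM(e)=\one$. Then $\End(\cM|_\Lambda)$ is the commutant of the matrices $\cM(v)$, $v\in\Lambda$. This is a $*$-algebra, so it is spanned by orthogonal projections.

Take such a projection, different from $0$ and $\one$. In an adapted orthonormal basis, and in real coordinates on $\Lambda$, we have $\cM|_\Lambda=A\oplus B$ as in \eqref{Eq.AB}, with Hermitian coefficients. Since $N\ge\kappa(p)-1$, Lemmas \ref{Lem.Var} and \ref{Lem.Herm} show that $\cM$ is block-diagonal. So the projection belongs to $\End(\cM)$.

{\bf 2.} A real block-diagonal congruence brings the blocks to the form \eqref{Eq.AB}. For real $v$ we may replace the matrices $\Psi_i$ by their real parts. Now apply the real case of Lemma \ref{Lem.Herm}.

{\bf 3.} Consider the real symmetric matrix
\[
\cM=x_0\one+\sum_{j=1}^{p+1}x_j(E_{0j}+E_{j0})
\]
of size $p+2$ on $\PP^{p+1}$. Its determinant is $x_0^p(x_0^2-x_1^2-\dots-x_{p+1}^2)$. Its coefficients generate the full matrix algebra, so it is indecomposable.

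A real hyperplane containing a definite point has the form $\sum_{j\ge1}c_jx_j=c_0x_0$, with $c=(c_1,\dots,c_{p+1})\ne0$. Take the columns $v=(0,c)^T$ and $v'=(c_0,c)^T$. On the hyperplane we have $\cM v=x_0v'$, and $v^Tv'\ne0$. So $\Span(v)$ and $v'^\perp$ are complementary, and they are orthogonal for all the forms $\cM(x)$ on the hyperplane. Thus dimension $p$ is never enough.

For $p=2,4$ put $n=p+2$. Let $\gamma_1,\dots,\gamma_n$ be anticommuting Hermitian involutions of size $2^{n/2}=2p$. They generate the full matrix algebra. So $\cM=x_0\one+\sum x_j\gamma_j$ is an indecomposable representation of $(x_0^2-x_1^2-\dots-x_n^2)^p$.

Congruences by the group $\mathrm{Spin}(1,n)$ act on $\cM$ by Lorentz transformations. They move any real hyperplane containing a definite point to $\{x_n=0\}$. On this hyperplane $\cM$ commutes with $\gamma_1\cdots\gamma_{n-1}$, which is unitary and not a scalar. Hence the restriction decomposes, and dimension $p+1$ is not enough.
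\end{proof}

\subsection{An application to Hermitian tuples}
\begin{Corollary}
Let $H_1,\dots,H_n$ be Hermitian matrices. Suppose that some real linear combination of them has no eigenvalue of multiplicity greater than $p$. Then $\kappa(p)$ general real linear combinations generate the same unital algebra as $H_1,\dots,H_n$. The number $\kappa(p)$ is optimal for every $p$.
\end{Corollary}
\begin{proof}
We may assume $n>\kappa(p)$. The determinant of $\cM=x_0\one+\sum x_jH_j$ has multiplicities at most $p$. By Theorem \ref{Thm.SA} the two $*$-algebras have the same commutant, so they coincide. The examples in part 3 of that theorem give the optimality.
\end{proof}

\end{document}
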